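\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qlbar}{\overline{\mathbb Q}_\ell}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\iso}{\cong}

\title{Wild ramification and Ihara's constant over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the lower bounds $A(11)\ge 7/4$, $A(13)\ge 8/5$, $A(17)\ge 62/33$, and $A(19)\ge 14/5$ for Ihara's constant, and show that $A(q)>2$ for every prime power $q\ge 19$. For the primes $11$, $13$, and $19$ the towers are cut out by hypergeometric sheaves, and their rational points lie above a wildly ramified place.
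\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$, and let $F=\F_p(x)$ be the rational function field. Fix also a prime $\ell\neq p$ and an isomorphism $\Qlbar\iso\C$.

All curves are smooth, projective, and geometrically connected. If $q$ is a prime power, $N_q(g)$ denotes the largest number of rational points on a curve of genus $g$ over $\F_q$.

\subsection{Ihara's constant}

The quantity
\[
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g}
\]
satisfies $A(q)\le\sqrt q-1$ by \cite{DV}, with equality when $q$ is a square \cite{Ih,TVZ}. If $q=r^{2m+1}$ with $r$ prime and $m\ge1$, then
\begin{equation}\label{bbgs}
A(q)>r^m-1
\end{equation}
by \cite[Theorem 1.1]{BBGS}. These lower bounds have a modular origin, and the rational points are supersingular points.

Much less is known over prime fields. Serre \cite{Se} used class field towers to prove that $A(p)\ge c\log_2p$, and one may take $c=1/96$ by \cite[Theorem 5.2.9]{NX}. Bassa and Ritzenthaler \cite{BR} found recursive towers with positive limit for $p\ge5$, but the best published bounds still come from class field towers; see the survey \cite{Be}. The table compares the best earlier bounds known to us with those proved here.
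\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
p&11&13&17&19\\ \hline
\text{earlier bound}&8/7&4/3&8/5&\\
\text{reference}&\text{\cite{HS}}&\text{\cite{LM}}&\text{\cite{LM}}&\\
\text{new bound}&7/4&8/5&62/33&14/5\\
\sqrt p-1&2.31\ldots&2.60\ldots&3.12\ldots&3.35\ldots
\end{array}
\]

\subsection{Hypergeometric towers}

Our first result shows that towers of geometric origin can do better than the known class field towers over a prime field.

\begin{bigtheorem}\label{Theorem A}
Ihara's constant satisfies
\[
A(11)\ge\frac74,\qquad A(13)\ge\frac85,\qquad A(19)\ge\frac{14}5.
\]
Each bound is realized by the finite layers of a Galois extension of $F$ that is unramified outside $\{0,\infty\}$, and whose group is a compact $\ell$-adic Lie group.
\end{bigtheorem}

A place at which Frobenius acts as a scalar splits in the extension cut out by a projective representation. This principle goes back to Ihara \cite{Ih}, and was applied to $\ell$-adic representations by Frey, Kani, and V\"olklein \cite{FKV}. We apply it at a \emph{wildly ramified} place. There the inertia group acts almost irreducibly, which leaves Frobenius very little freedom. Only about one point in $p^2$ degrees of the cover is obtained in this way, but the terms of the Hurwitz formula cancel to the same order.

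The proof is given in \S\ref{s:hyper}, using the hypergeometric sheaves of Katz \cite{Ka1}. For $p=19$ it depends on the fact that the monodromy group is the exceptional group $G_2$.

\subsection{Towers from quadratic residues}

Our second construction requires every point of $\PP^1(\F_p)$, including the branch points, to have only rational points above it. When $2$ is a square modulo $p$, about half of these conditions are redundant in the first layer of the tower. The reason is the existence of the binary quadratic residue codes \cite[Chapter 16]{MS}.

\begin{bigtheorem}\label{Theorem B}
We have $A(17)\ge 62/33$. Moreover, suppose $p\equiv\pm1\pmod 8$, and set $d=(p+1)/2$. If $0\le j<d$ is an integer with $(d-j)^2\ge4(3d-j)$, then
\[
A(p)\ge\frac{2(p+1+j)}{p-3-j}.
\]
\end{bigtheorem}

For example $A(23)\ge12/5$, $A(31)\ge34/13$, and $A(47)\ge28/9$. The proof is given in \S\ref{s:qr}. It uses tamely ramified towers as in Hajir--Maire \cite{HM}, and cuts them by powers of inertia generators as in Hajir--Maire--Ramakrishna \cite{HMR}.

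Combining these results with the criterion of Serre and Schoof \cite{Se,Sc}, applied to the curve $y^2=x^p-x$, we obtain a bound without congruence conditions.

\begin{bigtheorem}\label{Theorem C}
For every prime $p\ge19$,
\[
A(p)\ge\frac{2(p+1)}{p-3}.
\]
Consequently $A(q)>2$ for every prime power $q\ge19$.
\end{bigtheorem}

\subsection{What remains open}

These results fall short of determining $A(p)$ for any prime, and they do not improve the order of growth in Serre's bound. As $A(q)\le2$ for $q\le9$ and $A(16)=3$, the question of whether $A(q)>2$ is left undecided exactly for $q=11$, $13$, and $17$.

\section{Galois towers and a wild local extension}

In this section we bound $A(p)$ in terms of the ramification of an infinite extension of $F$, and describe the local representations that will occur at $\infty$.

\subsection{Counting points}

If $K/F$ is a finite Galois extension and $v$ is a place of $F$, denote by $\delta_v(K)$ the different exponent at a place above $v$, divided by the ramification index $e$. In the tame case $\delta_v(K)=1-1/e$.

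\begin{lemma}\label{lem:tower}
Let $M/F$ be an infinite Galois extension, unramified outside a finite set $\Sigma$ of places of degree one, and let $T\subset\Sigma$ be nonempty. Assume given real numbers $\delta_v$ and integers $e_v$ such that
\begin{itemize}
\item $\delta_v(K)\le\delta_v$ for all $v\in\Sigma$ and all sufficiently large finite Galois subextensions $K$ of $M/F$,
\item for $v\in T$ the decomposition group at $v$ in $\Gal(M/F)$ is equal to the inertia group, and has order at most $e_v$.
\end{itemize}
Then $\kappa=-2+\sum_{v\in\Sigma}\delta_v$ is positive, and
\[
A(p)\ge\frac2\kappa\sum_{v\in T}\frac1{e_v}.
\]
\end{lemma}

\begin{proof}
The places of $K$ above $T$ have degree one. Hence $K$ has constant field $\F_p$, and has at least $[K:F]\sum_{v\in T}1/e_v$ rational places. This number is unbounded as $K$ grows, and so, by the Weil bound, is the genus $g_K$. The Hurwitz formula gives $2g_K-2\le[K:F]\kappa$, and both claims follow.
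\end{proof}

\subsection{Representations of Swan conductor one}\label{ss:local}

Let $F_\infty=\F_p((1/x))$. Denote by $D\supset I\supset P$ its absolute Galois group, inertia group, and wild inertia group. Fix a divisor $w\ge2$ of $p-1$, so that $\mu_w\subset\F_p^\times$.

For $c\in\F_p^\times$, define fields $E=F_\infty(z)$ and $L=E(y)$ by
\[
z^w=cx,\qquad y^p-y=z.
\]
The extension $L/F_\infty$ is totally ramified and Galois of degree $pw$, with automorphisms $y\mapsto\zeta y+b$ for $\zeta\in\mu_w$ and $b\in\F_p$. The map from the $y$-line to the $x$-line is ramified only at $\infty$ and at $p$ points of index $w$. The Hurwitz formula therefore shows that the different exponent of $L/F_\infty$ is
\begin{equation}\label{different}
2pw-2-p(w-1)=pw+p-2.
\end{equation}

Write $D_L\subset D_E\subset D$ for the corresponding subgroups. A nontrivial character $\lambda$ of $\Gal(L/E)$ determines a representation
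\[
W_0=\Ind_{D_E}^D\lambda
\]
of $\Gal(L/F_\infty)$. Its restriction to $D_E$ is the sum of the distinct powers $\lambda^\zeta$ with $\zeta\in\mu_w$. In particular $W_0$ is irreducible under $I$, and $D_L$ is the set of elements that act on it by scalars. As $\sum_{\zeta\in\mu_w}\zeta=0$, the determinant of $W_0$ is the sign character $\sgn$ of the action of $D$ on $D/D_E$. This is trivial when $w$ is odd, and is ramified of order two when $w$ is even.

\begin{lemma}\label{lem:local}
Let $W$ be a continuous $\Qlbar$-representation of $D$ of dimension $w$, all of whose breaks are $1/w$. If $\sgn\cdot\det W$ is unramified, then
\[
W\iso W_0\otimes\eta
\]
for suitable $c$ and $\lambda$, and an unramified character $\eta$ of $D$.
\end{lemma}

\begin{proof}
Swan conductors are integers, so $W$ is irreducible under $I$. The group $P$ acts through a finite $p$-group, and $w<p$, so $W|_P$ is a sum of characters. By Clifford's theorem an isotypic component of $W|_P$ is irreducible under its stabilizer in $I$. That stabilizer acts through an abelian group, because $I/P$ is procyclic. Hence the isotypic components are $w$ lines, permuted transitively by $I$.

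The stabilizer in $D$ of one of these lines corresponds to a totally ramified extension of degree $w$, which is the field $E$ for some $c$. Thus $W=\Ind_{D_E}^D\theta$ for a character $\theta$ of Swan conductor one. View characters of $D_E$ as characters of $E^\times$ by local class field theory. The $p$ characters of $\Gal(L/E)$ restrict to the $p$ characters of $(1+\mathfrak m_E)/(1+\mathfrak m_E^2)$. Therefore $\theta=\lambda\eta$, with $\lambda$ nontrivial and $\eta$ tame.

We now have $\det W=\sgn\cdot\eta|_{F_\infty^\times}$. The hypothesis implies that $\eta$ is trivial on $\F_p^\times$, and hence is unramified. As $E/F_\infty$ is totally ramified, $\eta$ extends to an unramified character of $D$.
\end{proof}

\section{Hypergeometric towers}\label{s:hyper}

In this section we prove Theorem \ref{Theorem A}. We consider the following three cases, in which $\alpha$ and $\beta$ are subsets of $\Z_{(p)}/\Z$.
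\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
p&\alpha&\beta&n&m&w&e\\ \hline
11&\{\frac17,\ldots,\frac67\}&\{0\}&6&1&5&7\\
13&\{0,\frac14,\frac34\}&\emptyset&3&0&3&4\\
19&\{0,\frac17,\ldots,\frac67\}&\{\frac12\}&7&1&6&7
\end{array}
\end{equation*}
Here $n=|\alpha|$, $m=|\beta|$, $w=n-m$, and $e$ is the order of the group generated by $\alpha$. In each case $\alpha$ and $\beta$ are disjoint and stable under multiplication by $p$, the elements of $\alpha$ sum to $0$, and $w$ divides $p-1$.

\subsection{The sheaves}

Choose $k=\F_q$ with $q=p^f\equiv1\pmod e$. Let $\psi$ be a nontrivial additive character of $\F_p$, extended to finite extensions by the trace. Fix a $p$-adic valuation $v$ of the algebraic numbers with $v(q)=1$, and let $\omega$ be the resulting Teichm\"uller character of $k^\times$. For $a\in(q-1)^{-1}\Z/\Z$ set $\chi_a=\omega^{-(q-1)a}$, and extend $\chi_a$ to finite extensions of $k$ by the norm.

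\begin{theorem}[{\cite[\S8.2 and Theorem 8.4.2]{Ka1}}]\label{thm:katz}
There is a geometrically irreducible lisse $\Qlbar$-sheaf $\mathcal H$ of rank $n$ on $\mathbb G_{m/k}$, pure of weight $h=n+m-1$, with the following properties.
\begin{enumerate}
\item For every finite extension $k'/k$, the trace of Frobenius at $s\in k'^\times$ is
\[
H(s)=(-1)^h\sum\psi\Big(\sum_{a\in\alpha}u_a-\sum_{b\in\beta}v_b\Big)
\prod_{a\in\alpha}\chi_a(u_a)\prod_{b\in\beta}\chi_{-b}(v_b),
\]
where the outer sum is over all $u_a,v_b\in k'^\times$ with $\prod u_a=s\prod v_b$.
\item Inertia at $0$ acts by the direct sum of the tame characters attached to the $\chi_a$ with $a\in\alpha$.
\item Inertia at $\infty$ acts by the direct sum of the tame characters attached to the $\chi_b$ with $b\in\beta$, and a representation of dimension $w$ with all breaks $1/w$.
\end{enumerate}
\end{theorem}

Raising the variables to the $p^{\mathrm{th}}$ power and permuting them shows that $H(s^p)=H(s)$. By the Chebotarev theorem, the irreducible representation of $\pi_1(\mathbb G_{m/k})$ defined by $\mathcal H$ is isomorphic to its conjugates under $\pi_1(\mathbb G_{m/\F_p})$. As $\Gal(k/\F_p)$ is cyclic, it extends to a representation
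\[
\rho:\pi_1(\mathbb G_{m/\F_p})\to\GL_n(\Qlbar).
\]
Denote by $M/F$ the extension cut out by the projectivization of $\rho$. Its Galois group is a compact subgroup of $\PGL_n$ over a finite extension of $\mathbb Q_\ell$.

\subsection{The place at infinity}

The character $\det\rho$ is unramified at $0$, because the elements of $\alpha$ sum to $0$. Its Swan conductor at $\infty$ is an integer that is at most $1/w$, so it is tame there. The affine line has no nontrivial connected tame geometric covers, and hence $\det\rho$ is geometrically trivial.

Separating the $P$-invariants, we may write $\rho|_D=W\oplus\xi$. Here $W$ has dimension $w$, and $\xi$ is a tame character, to be omitted when $p=13$. If $p=11$ then $\sgn$ is trivial and $\xi$ is unramified. If $p=19$ then $\sgn$ and $\xi$ both restrict to the quadratic character of $I$. In all cases $\sgn\cdot\det W$ is unramified, and Lemma \ref{lem:local} gives
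\begin{equation}\label{at infinity}
\rho|_D\iso(W_0\otimes\eta)\oplus\xi
\end{equation}
with $\eta$ unramified.

\begin{proposition}\label{prop:criterion}
Assume that $M/F$ is infinite. If $m=1$, assume also that $\xi$ and $\eta$ agree on $D_L$. Then
\[
A(p)\ge\frac{2e}{(p-2)e-pw}.
\]
\end{proposition}

\begin{proof}
By (\ref{at infinity}), an element of $D$ acts by a scalar if and only if it lies in $D_L$. The completion of $M$ at $\infty$ is therefore the totally ramified extension $L$. By Theorem \ref{thm:katz} and (\ref{different}), we may apply Lemma \ref{lem:tower} with
\[
T=\{\infty\},\qquad e_\infty=pw,\qquad
\delta_0=1-\frac1e,\qquad\delta_\infty=1+\frac{p-2}{pw}.
\]
This gives $\kappa=(p-2)/(pw)-1/e$, and $A(p)\ge2/(pw\kappa)$.
\end{proof}

\subsection{The primes $11$ and $13$}

Assume in this subsection that $p\in\{11,13\}$, and let $\iota$ be the automorphism $x\mapsto-x$ of $F$.

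The sets $\alpha$ and $\beta$ are stable under negation and have sum $0$, and $w$ is odd. Negating all variables in the formula for $H$ therefore shows that $\overline{H(s)}=H(-s)$. By purity and the Chebotarev theorem,
\begin{equation}\label{duality}
\mathcal H^\vee(-h)\iso\iota^*\mathcal H.
\end{equation}
The next proof uses the test for finite monodromy by valuations of Gauss sums, which is due to Katz; see \cite{Ka2}.

\begin{proposition}\label{prop:infinite}
The extension $M/F$ is infinite.
\end{proposition}

\begin{proof}
The determinant of Frobenius at $s\in k^\times$ is independent of $s$, and is equal to $\pm q^{nh/2}$ by (\ref{duality}). Suppose that $M/F$ is finite. The ratios of the eigenvalues of Frobenius are then roots of unity, and so each eigenvalue is $q^{h/2}$ times a root of unity. Hence $v(H(s))\ge h/2$ for all $s\in k^\times$.

For $t\in(p-1)^{-1}\Z/\Z$ we have
\[
\sum_{s\in k^\times}H(s)\chi_t(s)=\pm\prod_{a\in\alpha}g(\chi_{a+t})\prod_{b\in\beta}g(\chi_{-b-t}),
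\]
where $g(\chi)=\sum_{u\in k^\times}\chi(u)\psi(u)$. By Stickelberger's theorem, $v(g(\chi_a))$ is the average of the fractional parts $\{p^ia\}$ for $0\le i<f$. The sets $\alpha+t$ and $\beta+t$ are stable under multiplication by $p$, and we deduce that
\[
\sum_{a\in\alpha}\{a+t\}+\sum_{b\in\beta}\{-b-t\}\ge\frac h2.
\]
If $p=13$ and $t=1/4$, the left side is $3/4$ and the right side is $1$. If $p=11$ and $t=-1/10$, the left side is $(3-6/10)+1/10=5/2$ and the right side is $3$. Both are contradictions.
\end{proof}

\begin{proposition}\label{prop:eleven}
If $p=11$ then $\xi=\eta$.
\end{proposition}

\begin{proof}
The claim is unchanged if $\rho$ is twisted by a character of $\Gal(\overline\F_p/\F_p)$. By (\ref{duality}) and Schur's lemma, $\rho^\vee$ and $\iota^*\rho$ differ by such a character. Twisting by a suitable square root, we may assume that
\begin{equation}\label{self dual}
\rho^\vee\iso\iota^*\rho.
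\end{equation}

We first compute $\det\rho$ at the place $0$. The local representation $\rho_0$ factors through the Galois group over $\F_p((x))$ of the field obtained by adjoining $\overline\F_p$ and $x^{1/7}$. The automorphism $x^{1/7}\mapsto-x^{1/7}$ that fixes $\overline\F_p$ extends $\iota$, and commutes with this Galois group. Thus $\iota^*\rho_0\iso\rho_0$, and $\rho_0$ is self-dual.

The orbits of multiplication by $11$ on $\alpha$ are $\{1/7,2/7,4/7\}$ and its negative. They determine a decomposition $\rho_0=U\oplus U'$, and self-duality forces $U'\iso U^\vee$. Hence $\det\rho_0=1$. As $\det\rho$ is geometrically trivial and the place $0$ has degree one, it follows that $\det\rho=1$. Now (\ref{at infinity}) gives
\begin{equation}\label{det}
\eta^5\xi=1.
\end{equation}

At $\infty$, extend $\iota$ to $L$ by $z\mapsto-z$ and $y\mapsto-y$. This inverts $\Gal(L/E)$, and so $\iota^*W_0\iso W_0^\vee$. Unramified characters are fixed by $\iota$. Comparing the tame and wild parts of (\ref{self dual}), we find
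\[
\xi^{-1}=\xi,\qquad W_0^\vee\otimes\eta^{-1}\iso W_0^\vee\otimes\eta.
\]
Because $W_0$ is irreducible under $I$, Schur's lemma implies $\eta^2=1$. The claim now follows from (\ref{det}).
\end{proof}

\subsection{The prime $19$}

Now assume $p=19$. The pullback of $\mathcal H$ by the seventh power map is geometrically isomorphic, up to rescaling of coordinates, to the Fourier transform of $\mathcal L_{\chi_{1/2}(u)}\otimes\mathcal L_{\psi(u^7)}$; see \cite[Theorem 9.2.3]{Ka1}. In every characteristic greater than $15$, this Fourier transform has geometric monodromy group $G_2$ by \cite[Theorem 9.1.1]{Ka1}. Thus the identity component of the geometric monodromy group of $\mathcal H$ is $G_2$, in its irreducible representation of dimension seven. See also \cite{Ka2}.

\begin{proposition}\label{prop:nineteen}
The extension $M/F$ is infinite, and $\xi$ and $\eta$ agree on $D_L$.
\end{proposition}

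\begin{proof}
The first claim is clear from the above. The image of $\rho$ normalizes $G_2$, which has no outer automorphisms and trivial center. By Schur's lemma the image lies in $\mathbb G_m\times G_2\subset\GL_7$.

Choose $\gamma_0\in P$ with $\lambda(\gamma_0)\neq1$. By (\ref{at infinity}), the eigenvalues of $\rho(\gamma_0)$ are $1$ and the six numbers $\lambda(\gamma_0)^\zeta$ with $\zeta\in\mu_6$. These are distinct. Hence the $G_2$-component of $\rho(\gamma_0)$ lies in a maximal torus $S$, and its eigenlines are the weight spaces of $S$.

Let $\gamma\in D_L$. It acts by $\eta(\gamma)$ on six of these lines, and by $\xi(\gamma)$ on the seventh. Its $G_2$-component centralizes $S$, and so belongs to $S$. The eigenvalues of that component therefore have the form
\[
1,\quad a_1^{\pm1},\quad a_2^{\pm1},\quad a_3^{\pm1},\qquad a_1a_2a_3=1,
\]
and at least six of them have a common value $a$. After renumbering we may assume $a_1^{\pm1}=a_2^{\pm1}=a$. Then $a^2=1$ and $a_3=1$. At least one of $a_3^{\pm1}$ is equal to $a$, and so $a=1$. All seven eigenvalues coincide, which proves $\xi(\gamma)=\eta(\gamma)$.
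\end{proof}

\subsection{The proof of Theorem \ref{Theorem A}}

Propositions \ref{prop:infinite}, \ref{prop:eleven}, and \ref{prop:nineteen} verify the hypotheses of Proposition \ref{prop:criterion} in all three cases. We obtain
\[
A(11)\ge\frac{14}{63-55},\qquad A(13)\ge\frac8{44-39},\qquad A(19)\ge\frac{14}{119-114},
\]
and these are the asserted bounds.\qed

\section{Towers from quadratic residues}\label{s:qr}

In this section we prove Theorems \ref{Theorem B} and \ref{Theorem C}.

\subsection{A Golod--Shafarevich inequality}

An element $r$ of a free pro-$2$ group has \emph{depth at least $i$} if $r-1$ lies in the $i^{\mathrm{th}}$ power of the augmentation ideal of the completed group algebra over $\F_2$. Elements of the Frattini subgroup have depth at least $2$, and fourth powers have depth at least $4$.

When $s=0$ the following is Vinberg's form \cite{Vi} of the Golod--Shafarevich inequality. We adapt the usual proof, found in \cite[Chapter 7]{Ko}, to take account of involutions.

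\begin{proposition}\label{prop:GS}
Let $G$ be a finite $2$-group, presented as a pro-$2$ group by $N$ generators and relations
\[
r_1,\ldots,r_u,\quad\sigma_1^2,\ldots,\sigma_s^2.
\]
Assume that $r_i$ has depth at least $k_i\ge1$, and that no $\sigma_j$ maps into the Frattini subgroup of $G$. For $0<t<1$ we have
\[
1-Nt+\sum_{i=1}^ut^{k_i}+\frac{st^2}{1+t}>0.
\]
\end{proposition}

\begin{proof}
Let $J\subset R=\F_2[G]$ be the augmentation ideal, and put $J^\nu=R$ for $\nu\le0$. Fox derivatives give an exact sequence of left modules
\[
R^u\oplus R^s\to R^N\to J\to0.
\]
The second arrow carries $(J^\nu)^N$ onto $J^{\nu+1}$ for $\nu\ge0$. The derivatives of $r_i$ lie in $J^{k_i-1}$. Those of $\sigma_j^2$ lie in $(1+\sigma_j)R$, and so are killed on the left by $1+\sigma_j$. For each $\nu\ge0$ we obtain an exact sequence
\[
\bigoplus_i\frac R{J^{\nu+1-k_i}}\oplus\bigoplus_j\frac R{J^{\nu-1}+R(1+\sigma_j)}
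\to(R/J^\nu)^N\to J/J^{\nu+1}\to0.
\]
Define
\[
C(t)=\sum_{\nu\ge0}\dim(R/J^{\nu+1})\,t^\nu,\qquad
C_j(t)=\sum_{\nu\ge0}\dim\frac R{J^{\nu+1}+R(1+\sigma_j)}\,t^\nu.
\]
These converge for $0<t<1$, as $G$ is finite. Counting dimensions gives
\begin{equation}\label{GS sum}
\Big(1-Nt+\sum_it^{k_i}\Big)C(t)+t^2\sum_jC_j(t)\ge\frac1{1-t}.
\end{equation}

It remains to prove that $C_j(t)\le C(t)/(1+t)$. Let $\bar R=\bigoplus J^\nu/J^{\nu+1}$, and let $\theta\in\bar R$ be the degree one class of $1+\sigma_j$, so that $\theta^2=0$. Choose a homomorphism $\epsilon:G\to\F_2$ with $\epsilon(\sigma_j)=1$. The rule $g\mapsto\epsilon(g)g$ defines a derivation of $R$, and induces a derivation $\partial$ of $\bar R$ with $\partial\theta=1$. If $a\theta=0$ then $a=(\partial a)\theta$. The kernel and image of right multiplication by $\theta$ are therefore equal, and the Hilbert series of $\bar R/\bar R\theta$ is that of $\bar R$ divided by $1+t$. The graded module attached to $R/R(1+\sigma_j)$ is a quotient of $\bar R/\bar R\theta$, which gives the desired bound on $C_j(t)$. Substituting it into (\ref{GS sum}) completes the proof.
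\end{proof}

\subsection{A presentation}

Assume $p\equiv\pm1\pmod8$, and set $d=(p+1)/2$. Let $X$ be the complement of $\PP^1(\F_p)$ in $\PP^1$, and let $\Phi$ be the maximal pro-$2$ quotient of its geometric fundamental group. The corresponding quotient $\Pi$ of $\pi_1(X)$ is an extension of $\widehat\Z$ by $\Phi$.

By \cite[XIII, Corollaire 2.12]{SGA1}, one can choose inertia generators $\tau_b\in\Phi$ for $b\in\PP^1(\F_p)$ so that those with $b\neq\infty$ generate $\Phi$ freely. The decomposition group containing $\tau_b$ is generated by $\tau_b$ and a Frobenius element $\phi_b$, with
\[
\phi_b\tau_b\phi_b^{-1}=\tau_b^p.
\]
We normalize these elements, replacing $\phi_b$ by $\phi_b\tau_b$ where necessary, as follows.
\begin{itemize}
\item The element $\phi_\infty$ fixes $\sqrt{x-a}$ for all $a\in\F_p$. This is possible because $(x-a)/x$ is a square in $F_\infty$.
\item For $b\in\F_p$, the element $\phi_b$ fixes $\sqrt{x-b}$ if $p\equiv1\pmod8$, and negates it if $p\equiv-1\pmod8$.
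\end{itemize}
For $b\in\F_p$ set $y_b=\phi_b\phi_\infty^{-1}\in\Phi$.

\begin{lemma}\label{lem:rank}
The images of the $y_b$ in the Frattini quotient of $\Phi$ span a subspace of dimension $p-d$. Each $y_b$ fixes $\sqrt{x^p-x}$.
\end{lemma}

\begin{proof}
Let $B\subset\F_p$ consist of the nonsquares, together with $0$ if $p\equiv-1\pmod8$. The $\tau_a$-coordinate of $y_b$ records its action on $\sqrt{x-a}$, and so is equal to $1$ exactly when $b-a\in B$. As $|B|$ is even, the second claim follows.

The matrix of these coordinates is circulant. It is diagonalizable over $\overline\F_2$, with eigenvalues $\gamma_i=\sum_{b\in B}\zeta^{ib}$ for $i\in\F_p$, where $\zeta$ has order $p$. We have $\gamma_0=0$. For $i\neq0$ the value $\gamma_i$ depends only on whether $i$ is a square, and the two values have sum $1$. Since $2$ is a square, $\gamma_i^2=\gamma_{2i}=\gamma_i$, so one of these values is $0$ and the other is $1$. Exactly $d$ eigenvalues vanish.
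\end{proof}

For every $b\in\PP^1(\F_p)$ choose a divisor $e_b\in\{1,2,4\}$ of $p-1$. Define $G$ to be the quotient of $\Phi$ by the closed normal subgroup generated by
\begin{equation}\label{relations}
y_b\quad(b\in\F_p),\qquad\tau_b^{e_b}\quad(b\in\PP^1(\F_p)).
\end{equation}

\begin{proposition}\label{prop:qr}
If $G$ is infinite, then
\[
A(p)\ge\frac{2\sum_b1/e_b}{-2+\sum_b(1-1/e_b)},
\]
where both sums are over $\PP^1(\F_p)$.
\end{proposition}

\begin{proof}
For $b\in\F_p$ the element
\[
\phi_\infty\tau_b\phi_\infty^{-1}=y_b^{-1}\tau_b^py_b
\]
has the same image in $G$ as $\tau_b$. The quotient map $\Phi\to G$ is therefore invariant under conjugation by $\phi_\infty$, and extends to a surjection $\Pi\to G$ that kills $\phi_\infty$. It then kills every $\phi_b$.

This surjection defines a tame Galois extension of $F$, unramified on $X$. The decomposition group at $b$ is generated by the image of $\tau_b$, and so is equal to the inertia group and has order at most $e_b$. Apply Lemma \ref{lem:tower} with $T=\Sigma=\PP^1(\F_p)$.
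\end{proof}

\subsection{The proof of Theorem \ref{Theorem B}}

Replacing one relation by its product with another does not change $G$. By Lemma \ref{lem:rank}, we may therefore replace the $p$ relations $y_b$ in (\ref{relations}) by $p-d$ relations of depth at least one and $d$ relations of depth at least two. The $p$ generators and these relations contribute
\[
1-pt+(p-d)t+dt^2=1-dt+dt^2
\]
to the expression in Proposition \ref{prop:GS}.

Take $e_b=1$ at $j$ points, and $e_b=2$ at the remaining $2d-j$ points. If $G$ were finite, Proposition \ref{prop:GS} with $s=0$ would give
\[
1-(d-j)t+(3d-j)t^2>0
\]
for $0<t<1$. Our hypothesis on $j$ shows that this fails at $t=(d-j)/(6d-2j)$. Hence $G$ is infinite, and Proposition \ref{prop:qr} gives the second assertion of the theorem.

Now let $p=17$. Take $e_b=2$ at thirteen points and $e_b=4$ at the other five. By Lemma \ref{lem:rank}, the quadratic character defined by $\sqrt{x^{17}-x}$ factors through $G$. It is nontrivial on every $\tau_b$, including $\tau_\infty$, and so no $\tau_b$ maps into the Frattini subgroup of $G$. If $G$ were finite, Proposition \ref{prop:GS} with $s=13$ would give
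\[
1-9t+9t^2+5t^4+\frac{13t^2}{1+t}>0.
\]
At $t=1/4$ the left side is $-23/1280$. Thus $G$ is infinite, and
\[
A(17)\ge\frac{2\,(13/2+5/4)}{-2+13/2+15/4}=\frac{62}{33}.
\]
This completes the proof of Theorem \ref{Theorem B}.\qed

\subsection{The proof of Theorem \ref{Theorem C}}

For $p=19$ the bound follows from Theorem \ref{Theorem A}. If $p\ge23$ and $p\equiv\pm1\pmod8$, then $d\ge12$, and we may take $j=0$ in Theorem \ref{Theorem B}. For the remaining primes we use the following criterion; see also \cite[\S2.7]{NX}.

\begin{theorem}[\cite{Se,Sc}]\label{thm:schoof}
Let $C$ be a curve of genus $g\ge2$ over $\F_p$ with Jacobian $J$, and let $S\subset C(\F_p)$ be nonempty. Suppose that, for some prime $r$, the quotient of $J(\F_p)$ by the differences of points of $S$ has $r$-rank at least $2+2\sqrt{|S|+1}$. Then $A(p)\ge|S|/(g-1)$.
\end{theorem}

Assume $p\ge29$ and $p\equiv\pm3\pmod8$. Let $C$ be the curve $y^2=x^p-x$, of genus $g=(p-1)/2$, and let $S$ be the set of its $p+1$ Weierstrass points. These are rational, and their differences are $2$-torsion.

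Set $p^*=(-1)^{(p-1)/2}p$. Viewing $C$ as an Artin--Schreier cover of the $y$-line decomposes its first cohomology into $p-1$ lines, on which Frobenius acts by the numbers
\[
-\sum_{y\in\F_p}\psi(ay^2)=\pm\sqrt{p^*},\qquad a\in\F_p^\times.
\]
Each sign occurs $g$ times. The Frobenius endomorphism of $J$ therefore has square $p^*$ and characteristic polynomial $(Y^2-p^*)^g$.

As $p^*\equiv5\pmod8$ and $p>5$, the integer $p^*-1$ has an odd prime factor $r$. Frobenius acts on $J[r]$ as an involution with characteristic polynomial $(Y^2-1)^g$, and so $J(\F_p)$ has $r$-rank $g$. Dividing by $2$-torsion points does not change this rank. Finally,
\[
\frac{p-1}2\ge2+2\sqrt{p+2}
\]
for $p\ge29$, and Theorem \ref{thm:schoof} gives $A(p)\ge2(p+1)/(p-3)$.

It remains to consider prime powers $q\ge19$ that are not prime. If $q$ is a square then $A(q)=\sqrt q-1\ge4$. Otherwise $q=r^{2m+1}$ with $r$ prime and $r^m\ge3$, and $A(q)>2$ by (\ref{bbgs}).\qed

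\end{document}
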